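\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Exact Phase Control in Spatial Dark States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Coherent tunneling adiabatic passage carries an atom across a triple
  well with high probability, but it is known to disturb the relative
  phases of different vibrational levels, so that the final angular
  momentum of a vortex depends on the duration of the process. Here we
  show that this can be avoided and solve the resulting dynamics
  exactly. For a reflectionless trap with any prescribed finite
  spectrum we construct a real, local triple-well potential that
  transfers every superposition of bound states with unit fidelity and
  unchanged relative phases. The solution holds for the full
  Schr\"odinger equation at finite speed, without a three-mode or an
  adiabatic approximation, and the population of the middle trap obeys
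  an explicit bound that can be made arbitrarily small. Each low-lying
  level can also be given a phase of its own. In particular, a vortex
  can be preserved, reversed or turned into a chosen superposition in
  a single passage.
\end{abstract}

\maketitle

Moving an atom between traps without losing its motional state is a
basic task in quantum engineering. Coherent tunneling adiabatic
passage (CTAP) achieves the transfer through a dark state of three
coupled wells, which leaves the middle well almost empty
\cite{Eckert:04,Greentree:04,Review}. It has been observed for light
in waveguides \cite{Longhi:07} and for atoms in optical tweezers
\cite{Florshaim:24}.

The robustness of CTAP, however, concerns populations. McEndoo
{\sl et al.}~found numerically that a vortex sent through three
piecewise harmonic traps arrives with an angular momentum that
oscillates with the duration of the process \cite{McEndoo:10}. They
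traced this to the overlap of the traps, which shifts the dark-state
energies of the two lowest vibrational bands by different amounts.
They regarded the shift as unavoidable and proposed to use the
duration for tuning the one relative phase it produces.

Later work has shown that passage in a triangular geometry creates
angular momentum, again oscillating with the duration
\cite{Menchon:14}, and that angular momentum survives passage between
concentric rings, where it is protected by rotational symmetry
\cite{Polo:16}. The populations of several vibrational levels can be
transferred together or selectively \cite{Loiko:11}, and compensation
potentials can keep one band resonant or dark in the adiabatic limit
\cite{Eckert:06,Opatrny:09}. Shortcuts to finite speed have been
developed for three-level models \cite{Baksic:16,Benseny:17}, and
their realisation in three real wells remains difficult \cite{Lee:26}.
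In the continuum, Okuyama and Takahashi obtained exact shortcuts from
multi-soliton potentials \cite{Okuyama:16}. Their driving term is of
third order in the momentum and is reduced to a local potential for
one selected state at a time. To our knowledge, no triple well is
known in which the dark passage of several bands, including their
phases, is exact.

Here we construct such a triple well for any number of bands. Our tool
is the known family of time-dependent reflectionless potentials
\cite{Nogami:76,Dubrovin:88}, which in optics describe multiport
junctions made of solitons \cite{Miller:96,Sukhorukov:03}. Related
transformations have been used to design static triple wells
\cite{Berezovoj:13} and mode-selective couplers \cite{Queralto:17}.
A soliton collision shifts each constituent of a multi-level well by a
different amount and generally changes its shape
\cite{Akhmediev:98,Sukhorukov:99}, although individual vector solitons
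can be restored \cite{Kanna:03}. What we add is a choice of
parameters that restores the whole trap with prescribed phases, and a
proof that the potential is then a triple well at all times and that
the atom crosses it in a dark state.

In the following we first describe the traps and state the result. We
then recall the solvable potentials, fix their parameters and derive
the final state, the shape of the potential and the population of the
middle trap. Finally we turn to angular momentum states, to the
dependence on the duration and to interacting atoms.

\section{Exact Transport}

Let the traps be arranged along the $y$-axis and let $\hbar=m=1$, so
that
\begin{equation}
  \label{eq:SE}
  i\partial_t\psi=-\tfrac12\partial_y^2\psi+V(y,t)\psi\;.
\end{equation}
To specify a single trap we choose any numbers
$\kappa_0>\dots>\kappa_{N-1}>0$ and define
\begin{equation}
  A_{nm}=\left(\frac{\kappa_n-\kappa_m}{\kappa_n+\kappa_m}\right)^2,
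  \qquad \Pi_n=\prod_{m\ne n}A_{nm}\;.
\end{equation}
For any real $Y=(Y_0,\dots,Y_{N-1})$ the potential
\begin{equation}
  \label{eq:W}
  W(y;Y)=-\partial_y^2\ln\sum_{S}\prod_{n\in S}
  \frac{e^{2\kappa_n(y-Y_n)}}{\sqrt{\Pi_n}}
  \prod_{\substack{n,m\in S\\ n<m}}A_{nm}\;,
\end{equation}
where $S$ runs over all subsets of $\{0,\dots,N-1\}$, is
reflectionless and has exactly the bound-state energies
$-\kappa_n^2/2$ \cite{Kay:56}. Our trap is the symmetric well
$W(y)=W(y;0)$. We call its real, normalised eigenfunctions
$\varphi_n$ and take them to be positive for $y\to-\infty$. The choice
$\kappa_n=N-n$ gives the P\"oschl--Teller well
$-\frac12N(N+1)\,\text{sech}^2y$, which is a standard model of an
optical tweezer \cite{Loiko:11}. If the trap moves with velocity $v$,
its bound states are
\begin{equation}
  \Phi_n(y,t)=e^{ivy+i(\kappa_n^2-v^2)t/2}\,\varphi_n(y-vt)\;.
\end{equation}

Let $d$ set the distance of closest approach between neighbouring
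traps, and put
\begin{equation}
  \label{eq:delta}
  \delta_n=2\kappa_n\Pi_n^{-1/2}e^{-\kappa_nd},\qquad v=\sigma\delta_0\;.
\end{equation}
To leading order $\kappa_n\delta_n$ is the tunneling strength of band
$n$, so $\sigma$ compares the speed with the tunneling of the ground
band. We choose a phase $\chi_n\in(-\pi,\pi)$ for every level with
$2\kappa_n>\kappa_0$ and set $\chi_n=0$ for all others. We also fix
any $\sigma$ with $0<\sigma<\cos(\chi_0/2)$ and abbreviate
\begin{equation}
  \label{eq:r}
  r_0=1-\frac{\sigma^2}{\cos^2(\chi_0/2)}\;,\qquad r_n=1\quad(n\ge1)\;.
\end{equation}
For every sufficiently large $d$ there is then a smooth, bounded, real
potential $V(y,t)$ with the following three properties.

(i) {\it The transfer is exact.} For arbitrary coefficients $a_n$,
eq.~\eqref{eq:SE} takes
\begin{equation}
  \label{eq:transfer}
  \sum_na_n\Phi_n(y+d,t)\longrightarrow
  -\sum_na_ne^{i\chi_n}\Phi_n(y-d,t)
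\end{equation}
between $t\to-\infty$ and $t\to+\infty$. Both limits are approached in
norm, exponentially in $v|t|$. Around the atom the potential tends to
$W(y+d-vt)$ and $W(y-d-vt)$, respectively.

(ii) {\it The potential is a triple well.} In any window
$|y|\le\Lambda d$ with fixed $\Lambda$, and at all times,
\begin{equation}
  \label{eq:triple}
  V=W(y;Y^L)+W(y;Y^M)+W(y;Y^R)+O(e^{-cd})\;,
\end{equation}
where $Y_n^R(t)=-Y_n^L(-t)$ and
\begin{align}
  \label{eq:YL}
  Y_n^L(t)&=-d-\frac{1}{2\kappa_n}
            \ln\left(r_n^{-1/2}+e^{-2\kappa_nvt}\right),\\
  \label{eq:YM}
  Y_n^M(t)&=\frac{1}{2\kappa_n}
    \ln\frac{1+r_n^{1/2}e^{-2\kappa_nvt}}{r_n^{1/2}+e^{-2\kappa_nvt}}\;.
\end{align}

(iii) {\it The passage is dark.} For every normalised state in
eq.~\eqref{eq:transfer} and at all times, the probability of finding
the atom in the middle region $|y|<d/2$ obeys
\begin{equation}
  \label{eq:dark}
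  P_M\le\frac{1-\sqrt{r_0}}{1+\sqrt{r_0}}+O(e^{-cd})\;.
\end{equation}

Throughout, $c$ denotes a positive constant that may change from line
to line. In (ii) and (iii) the constants depend only on the
$\kappa_n$, the $\chi_n$, $\sigma$ and $\Lambda$. We write $\simeq$
for equality up to a factor $1+O(e^{-cd})$ with such constants.

Equations \eqref{eq:YL} and \eqref{eq:YM} describe the
counter-intuitive sequence. Initially the empty middle and right traps
are coupled and the occupied left trap is far away. The left trap then
approaches and comes to rest near $-d$, while the right one leaves.
All three wells have the spectrum of $W$. Their shapes change by a
bounded amount on the way, because $Y_n$ depends on $n$. Note that the
large value of $d$ leaves no error in (i). In the frame moving with
velocity $v$, the atom starts and ends in identical traps that are at
rest and a distance $2d$ apart.

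\subsection{Solvable Potentials}

Let us briefly rederive the solutions of
Refs.~\cite{Nogami:76,Dubrovin:88} in the form we need. Take finitely
many distinct complex numbers $z_j$ with positive real parts and
constants $g_j>0$. The functions
\begin{equation}
  \label{eq:e}
  e_j(y,t)=\sqrt{2g_j\,\text{Re}\,z_j}\;\exp(z_jy+iz_j^2t/2)
\end{equation}
solve the free equation. We collect them in a row vector $e$ and form
the positive definite matrix
\begin{equation}
  G=\int_{-\infty}^ye^\dagger e\,dy'\;,\qquad
  G_{jk}=\frac{\bar e_je_k}{\bar z_j+z_k}\;.
\end{equation}
With $X=(1+G)^{-1}$ we define
\begin{equation}
  \label{eq:dress}
  V=-\partial_y^2\ln\det(1+G)\;,\qquad \psi=eX\;.
\end{equation}
Every component of $\psi$ solves eq.~\eqref{eq:SE}. To see this, let
primes denote $\partial_y$ and put $\mu=eXe^\dagger$, so that
$V=-\mu'$. From $G'=e^\dagger e$ and
$\partial_tG=\frac i2(e^\dagger e'-e'^\dagger e)$ one finds
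\begin{align}
  \psi'&=e'X-\mu\psi\;,\nonumber\\
  \psi''&=e''X-(e'Xe^\dagger+\mu')\psi-\mu\psi'\;,\nonumber\\
  2i\partial_t\psi&=-e''X+\mu e'X-(eXe'^\dagger)\psi\;,\nonumber\\
  \mu'&=e'Xe^\dagger+eXe'^\dagger-\mu^2\;,
\end{align}
which combine to $2i\partial_t\psi+\psi''=-2\mu'\psi$. Furthermore
$\psi^\dagger\psi=-X'$, and $X$ goes from $1$ to $0$ along the
$y$-axis. The $\psi_j$ are therefore orthonormal and
$\int_{-\infty}^y|\psi_j|^2dy'=1-X_{jj}$. Multiplying one $e_j$ by a
$y$-independent phase multiplies $\psi_j$ by the same phase and
leaves $V$ unchanged.

Expanding in principal minors and using Cauchy's determinant gives the
usual soliton sum $\det(1+G)=\sum_Sw_S$ over subsets of indices, with
\begin{equation}
  \label{eq:weights}
  w_S=\prod_{j\in S}G_{jj}\prod_{\substack{j,k\in S\\ j<k}}
      \left|\frac{z_j-z_k}{\bar z_j+z_k}\right|^2\;.
\end{equation}
As the $w_S$ are positive, we can regard them, at each $y$ and $t$, as
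the relative probabilities of a random set $S$. Since $w_S$ depends on
$y$ through $\exp(2y\sum_{j\in S}\text{Re}\,z_j)$, and $X_{jj}$ is a
ratio of two such sums by Cramer's rule, we have
\begin{align}
  \label{eq:var}
  V&=-4\,\text{Var}\Big(\sum_{j\in S}\text{Re}\,z_j\Big)\;,\\
  \label{eq:prob}
  \int_{-\infty}^y|\psi_j|^2dy'&=\text{Prob}(j\in S)\;.
\end{align}
In particular $V$ is real, smooth and bounded.

Our potential uses $3N$ exponentials. The first $N$, which we call the
carriers, have
\begin{equation}
  \label{eq:carriers}
  z_n=\kappa_n+iv\;,\qquad g_n=\Pi_n^{-1/2}e^{2\kappa_nd}\;.
\end{equation}
On their own they give $V=W(y+d-vt)$ and
$\psi_n=e^{-ivd}\Phi_n(y+d,t)$. The other $2N$ are static, with real
exponents $\lambda_n^\pm$ and constants $g_n^\pm$, and will provide
the two empty traps.

\subsection{Phase Matching}

We will see that crossing the static pair multiplies the $n$th carrier
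by $B(z_n)$, where
\begin{equation}
  B(z)=\prod_n\frac{p_n(z)}{p_n(-z)}\;,\quad
  p_n(z)=(z-\lambda_n^+)(z-\lambda_n^-)\;.
\end{equation}
The key step is to make this factor imitate a rigid translation on all
levels at once,
\begin{equation}
  \label{eq:match}
  B(z_n)=-e^{i\chi_n}e^{-2dz_n}\;,\qquad n=0,\dots,N-1\;.
\end{equation}
After clearing denominators these are $2N$ real linear equations for
the coefficients of $\prod_np_n$, which makes them easy to use. We
have to show, however, that there is a solution with real, positive
and distinct roots, and we need to know where the roots lie.

Let us write
$p_n(z)=(z-\kappa_n)^2-\alpha_n(z-\kappa_n)+v^2-\beta_n$ with real
$\alpha_n$ and $\beta_n$. Then $p_n(z_n)=-\beta_n-iv\alpha_n$, and
eq.~\eqref{eq:match} becomes
\begin{align}
  \label{eq:match2}
  \beta_n+iv\alpha_n&=e^{i\chi_n}e^{-2dz_n}F_n(z_n)\;,\\
  F_n(z)&=p_n(-z)\prod_{m\ne n}\frac{p_m(-z)}{p_m(z)}\;.\nonumber
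\end{align}
Choose $\epsilon>0$ smaller than $\kappa_{N-1}$ and smaller than each
positive number of the form $2\kappa_n-\kappa_0$, and consider the
cube $|\alpha_m|,|\beta_m|\le e^{-\epsilon d}$. On this cube, for large
$d$, the function $F_n$ is analytic and uniformly bounded in a fixed
disc around $\kappa_n$. It is real on the real axis and satisfies
$F_n(\kappa_n)\simeq4\kappa_n^2/\Pi_n$. The right hand side of
eq.~\eqref{eq:match2} therefore equals $\rho_ne^{i\tilde\chi_n}$ with
\begin{equation}
  \rho_n\simeq\delta_n^2\;,\qquad\tilde\chi_n=\chi_n+O(vd)\;,
\end{equation}
and we have to solve
\begin{equation}
  \label{eq:fixed}
  \beta_n=\rho_n\cos\tilde\chi_n\;,\qquad
  \alpha_n=\rho_nv^{-1}\sin\tilde\chi_n\;.
\end{equation}
The right hand sides are continuous on the cube and of size
$O[\delta_n^2(d+|\chi_n|/v)]$. This is $o(e^{-\epsilon d})$, because
$\delta_n^2/v\propto e^{-(2\kappa_n-\kappa_0)d}$ and $\chi_n$ vanishes
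unless $2\kappa_n>\kappa_0$. The cube is thus mapped into itself, and
Brouwer's fixed point theorem provides a solution.

Dropping the index $n$ and setting $Z=1+\rho v^{-2}\sin^2(\tilde\chi/2)$,
we obtain from eq.~\eqref{eq:fixed} the discriminant
\begin{align}
  (\lambda^+-\lambda^-)^2&=\alpha^2+4\beta-4v^2\nonumber\\
  &=4Z\left[\rho\cos^2(\tilde\chi/2)-v^2\right].
\end{align}
It is positive for large $d$. For $n=0$ this follows from
$\sigma<\cos(\chi_0/2)$, and for $n\ge1$ from the fact that
$v/\delta_n$ is exponentially small. The roots are therefore real,
distinct and exponentially close to $\kappa_n$. Their distances from
the carrier, $\ell^\pm_n=|z_n-\lambda^\pm_n|$, satisfy
$\ell^+\ell^-=\rho$ and
$(\ell^++\ell^-)^2=\alpha^2+2\beta+2\rho=4Z\rho\cos^2(\tilde\chi/2)$,
so that
\begin{equation}
  \label{eq:ratio}
  \left(\frac{\lambda_n^+-\lambda_n^-}{\ell_n^++\ell_n^-}\right)^2
  =1-\frac{v^2}{\rho_n\cos^2(\tilde\chi_n/2)}\simeq r_n\;.
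\end{equation}
We complete the definition of the potential \eqref{eq:dress} by
choosing
\begin{equation}
  \label{eq:gpm}
  g_n^\pm=\frac{g_n}{\sqrt{r_n}}\,\frac{\ell_n^\mp}{\ell_n^++\ell_n^-}\;.
\end{equation}

\subsection{Final State}

To prove (i), let $j,k$ label the static exponentials and $n,m$ the
carriers, and let $\mathcal G$ be the static block of $G$. Block
inversion shows that the carrier components of $\psi$ form the row
vector $h(1+Q)^{-1}$, where
\begin{align}
  h_n&=e_n-\sum_{jk}e_j\,(1+\mathcal G)^{-1}_{jk}\,G_{kn}\;,\\
  Q_{nm}&=G_{nm}-\sum_{jk}G_{nj}\,(1+\mathcal G)^{-1}_{jk}\,G_{km}\;.
\end{align}
Differentiation gives $Q'=h^\dagger h$, and $Q$ vanishes for
$y\to-\infty$. The carriers therefore obey eq.~\eqref{eq:dress} again,
with $e$ replaced by $h$ and with the static potential
$-\partial_y^2\ln\det(1+\mathcal G)$ added.

Inserting the matrix elements of $G$ gives $h_n=b_n(y)e_n$ with
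\begin{equation}
  b_n(y)=1-\sum_{jk}\frac{\Gamma_{jk}(y)}{\lambda_k+z_n}\;,
\end{equation}
where $\Gamma=(C+\text{diag}\,|e_j|^{-2})^{-1}$ does not depend on time
and $C_{jk}=1/(\lambda_j+\lambda_k)$ is positive definite. The matrix
$\Gamma$ tends exponentially to $0$ for $y\to-\infty$ and to $C^{-1}$
for $y\to+\infty$. The rational function
$1-\sum_{jk}(C^{-1})_{jk}/(\lambda_k+z)$ equals one at infinity, has at
most simple poles at the $-\lambda_k$ and vanishes at every
$\lambda_k$, so it is $B(z)$. Hence $b_n$ goes from $1$ on the far
left to $B(z_n)$ on the far right, where by eq.~\eqref{eq:match}
\begin{equation}
  B(z_n)e_n(y,t)=-e^{i\chi_n}e_n(y-2d,t)\;.
\end{equation}
The same limits carry over to $Q$, because the $b_n$ are bounded and
\begin{equation}
  Q_{nm}=\bar e_ne_m\int_0^\infty\!
  e^{-(\kappa_n+\kappa_m)\xi}\,(\bar b_nb_m)(y-\xi)\,d\xi\;.
\end{equation}
In both limits we thus recover the carriers on their own. On the right
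they are translated by $2d$ and have acquired the phases
$-e^{i\chi_n}$, as claimed in eq.~\eqref{eq:transfer}.

To obtain convergence in norm, fix $d$ and consider the window
$|y-vt|\le\eta v|t|$ with $\eta\le1/2$. In it the $b_n$ differ from
their limits by $O(e^{-cv|t|})$, with $c$ independent of $\eta$, while
$e_n=O(e^{\kappa_0\eta v|t|})$ and $\|(1+Q)^{-1}\|\le1$. For small
enough $\eta$, the function $\psi_n$ is therefore exponentially close
to its limit throughout the window. The limiting bound state has
exponentially small norm outside the window. Since both functions are
normalised, so has $\psi_n$. The same estimates, applied to the
derivatives of $Q$, give the limits of the potential, as the static
term decays exponentially. This proves (i). It also shows that the
error made by running the process for a finite time only is
exponentially small in that time.

\subsection{Triple Well and Dark State}

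It remains to show that this solution is a CTAP process. Let us group
the three exponents $z_n,\lambda_n^\pm$ into a band, and let $k_n$ be
the number of them contained in $S$. For one band we drop the index
and write
\begin{equation}
  u=ge^{2\kappa y},\quad E=e^{-2\kappa vt},\quad
  q=\frac{\rho}{4\kappa^2}\simeq\frac{e^{-2\kappa d}}{\Pi}\;.
\end{equation}
The diagonal element of $G$ is $uE$ for the carrier. For
$|y|\le\Lambda d$ it is $\simeq ur^{-1/2}\ell^\mp/(\ell^++\ell^-)$ for
the static exponents, since $(\lambda^\pm-\kappa)y$ is exponentially
small. The pair factors in eq.~\eqref{eq:weights} are
$\simeq(\ell^\pm)^2/4\kappa^2$ between the carrier and $\lambda^\pm$.
Between $\lambda^+$ and $\lambda^-$ the factor is
$\simeq r(\ell^++\ell^-)^2/4\kappa^2$ by eq.~\eqref{eq:ratio}. Summing
over the subsets of the band with $k$ elements gives $\Sigma_0=1$ and
\begin{align}
  \Sigma_1&\simeq u\,(E+r^{-1/2})\;,\nonumber\\
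  \Sigma_2&\simeq u^2q\,(Er^{-1/2}+1)\;,\nonumber\\
  \Sigma_3&\simeq u^3q^3E\;,
  \label{eq:sums}
\end{align}
where the terms with $E$ come from the subsets that contain the
carrier. Because all terms are positive, these relations are uniform
in time. Comparing with eqs.~\eqref{eq:YL} and \eqref{eq:YM} we find
\begin{equation}
  \label{eq:steps}
  \Sigma_k/\Sigma_{k-1}\simeq\Pi^{1/2-k}e^{2\kappa(y-Y^{(k)})}\;,
\end{equation}
with $Y^{(1)},Y^{(2)},Y^{(3)}$ standing for $Y^L,Y^M,Y^R$. The pair
factors between different bands contribute
$\simeq\prod_{n<m}A_{nm}^{k_nk_m}$, whichever elements are chosen.

Raising $k_n$ from $k-1$ to $k$ therefore multiplies the total weight
by $\exp[2\kappa_n(y-Y_n^{(k)})]$ and by a factor that lies between
two positive constants. Now $Y_n^L\le-d$, $Y_n^M=O(1)$ and
$Y_n^R\ge d$. Except with exponentially small probability, all $k_n$
thus lie in $\{0,1\}$ for $y\le-d/2$, in $\{1,2\}$ for $|y|\le d/2$
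and in $\{2,3\}$ for $y\ge d/2$. In the $k$th of these regions we
write $k_n=k-1+\nu_n$ with $\nu_n\in\{0,1\}$, so that
\begin{equation}
  \prod_{n<m}A_{nm}^{k_nk_m}\propto
  \prod_n\Pi_n^{(k-1)\nu_n}\prod_{n<m}A_{nm}^{\nu_n\nu_m}\;.
\end{equation}
Together with eq.~\eqref{eq:steps}, this turns the weights into those
of eq.~\eqref{eq:W} with $Y=Y^{(k)}$. The variance \eqref{eq:var} then
gives $V=W(y;Y^{(k)})+O(e^{-cd})$ in this region. The other two wells
are exponentially small there, because their sums are dominated by a
single subset. This proves (ii).

Nothing else is hidden outside the window. The logarithms of the
$g_n^\pm$ and of all pair factors are $O(d)$. For large $\Lambda$, up
to exponentially small probability, $S$ therefore contains no static
index when $y<-\Lambda d$ and all of them when $y>\Lambda d$. In the
second case each carrier gains the weight
$|B(z_n)|^2=e^{-4\kappa_nd}$. Up to $O(e^{-cd})$ only the arriving
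well $W(y+d-vt)$ is left on one side and the departing well
$W(y-d-vt)$ on the other.

The populations follow from the same sums. At $y=-d/2$ all $k_n$ equal
one and at $y=d/2$ all equal two, again up to exponentially small
probability. By eqs.~\eqref{eq:prob} and \eqref{eq:sums}, the
population of $\psi_n$ in the middle region is, up to $O(e^{-cd})$,
\begin{align}
  P_n&=\frac{E}{E+r_n^{1/2}}-\frac{E}{E+r_n^{-1/2}}\nonumber\\
     &=\frac{r_n^{-1/2}-r_n^{1/2}}
            {2\cosh(2\kappa_nvt)+r_n^{1/2}+r_n^{-1/2}}\;.
\end{align}
This vanishes for $n\ge1$, and for $n=0$ it peaks at $t=0$ with the
value given in eq.~\eqref{eq:dark}. The Cauchy--Schwarz inequality
gives $P_M\le\sum_nP_n$ for any superposition, which proves (iii). For
$\chi_0=0$ and small $\sigma$ the peak is $\sigma^2/4$ to leading
order, in agreement with the usual three-level estimate. For
$\sigma=1/5$ it is about one per cent.

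\subsection{Angular Momentum States}

Let us now consider the two-dimensional potential $W(x)+V(y,t)$, in
which the motion separates exactly. By (i), the component
$\varphi_m(x)\varphi_n(y)$ arrives with the factor $-e^{i\chi_n}$ and
otherwise with the phase it would have acquired in an isolated trap.
If all $\chi_n$ vanish, every superposition of these components is
merely displaced. Its angular momentum about the trap centre is then
the same as if the atom had never left the trap.

The states studied in Ref.~\cite{McEndoo:10} correspond to the
degenerate doublet
\begin{equation}
  \Psi_\theta=\tfrac{1}{\sqrt2}\left[\varphi_1(x)\varphi_0(y)
    +ie^{i\theta}\varphi_0(x)\varphi_1(y)\right].
\end{equation}
In the P\"oschl--Teller trap
$\Psi_0\propto(\sinh x+i\sinh y)/(\cosh x\cosh y)^N$ is a stationary
vortex of unit charge. Up to a global phase, the passage performs
\begin{equation}
  \Psi_\theta\longrightarrow\Psi_{\theta+\chi_1-\chi_0}\;.
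\end{equation}
Already for $N=2$ the free choice of $\chi_0$ gives every shift except
$\pi$. For $N\ge3$ the choice $\chi_1=-\chi_0=\pi/2$ reverses the
vortex exactly.

As this trap is not perfectly round, $\Psi_0$ carries slightly less
than one unit of angular momentum. Using
$\langle1|p|0\rangle=i\omega\langle1|y|0\rangle$ with $\omega=N-1/2$,
one finds
\begin{equation}
  \langle L_z\rangle=2\omega\,|\langle1|y|0\rangle|^2\cos\theta
  =\frac{I_{2N-1}^2}{I_{2N}I_{2N-2}}\cos\theta\;,
\end{equation}
where $I_k=\int\text{sech}^ky\,dy$. The prefactor is
$3\pi^2/32\approx0.925$ for $N=2$ and $405\pi^2/4096\approx0.976$ for
$N=3$, and it tends to one for deep traps.

Higher angular momenta can be treated by choosing the equidistant
spectrum $\kappa_n^2=2(D-n)$ with $D>N-1$. The shells $m+n=l$ with
$l<N$ are then exactly degenerate, as in the harmonic oscillator, and
all their states can be transported unchanged. For $l<3D/4$ we can
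instead prescribe all $l$ relative phases within a shell
independently, since a common offset keeps every $\chi_n$ away from
$\pi$. Tuning the duration, by contrast, offers a single parameter.

\subsection{Dependence on the Duration}

Since the effect found in Ref.~\cite{McEndoo:10} is a sensitivity to
timing, let us examine what happens if our potentials are run on a
different schedule. They depend on time only through $s=vt$, and
$\psi_n=e^{i(\kappa_n^2-v^2)t/2}\tilde\psi_n(y,vt)$. Here
$\tilde\psi$ is built from $e(y,0)\exp(-Ks)$, and $K$ is the diagonal
matrix with entries $\kappa_n$ for the carriers and zero otherwise.
From $\partial_sG=-KG-GK$ we obtain
\begin{equation}
  \partial_s\tilde\psi=\tilde\psi K(G-1)(G+1)^{-1}\;.
\end{equation}
The matrix $(G-1)(G+1)^{-1}$ has norm at most one, so the
$s$-derivative of any normalised superposition has norm at most
$(\sum_n\kappa_n^2)^{1/2}$. For an arbitrary schedule $s(t)$ the
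intended state
$\sum_na_ne^{i(\kappa_n^2-v^2)t/2}\tilde\psi_n(y,s(t))$ solves
eq.~\eqref{eq:SE} up to a source term, which is $i(\dot s-v)$ times
this derivative. By unitarity the true state differs from it by at
most
\begin{equation}
  \|\Delta\psi\|\le\Big(\sum_n\kappa_n^2\Big)^{1/2}\int|\dot s-v|\,dt\;.
\end{equation}
The error is thus bounded by the accumulated deviation in the position
of the trap, however many trap periods the process lasts.

For pure transport, $\chi_n=0$, the dependence on the schedule can be
removed altogether in the adiabatic limit. We set $v=0$, $\alpha_n=0$
and $r_n=1$, and keep $s$ as a free parameter. The equation for
$\beta_n$ is solved as before, and all derivations above hold with $s$
in place of $vt$. The $\tilde\psi_n$ are now real eigenfunctions with
the energies $-\kappa_n^2/2$ for every $s$. By the adiabatic theorem
\cite{Kato:50}, an eigenstate with a simple, isolated eigenvalue is
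followed up to an error $O(1/T)$ when a smooth path is traversed in a
time $T$, and it acquires only its dynamical and geometric phases. The
geometric phase vanishes for real eigenfunctions and the dynamical one
is that of the isolated trap. Any smooth schedule from $-s_0$ to $s_0$
therefore realises the transfer up to $O(1/T)+O(e^{-cs_0})$, and the
relative phase of Ref.~\cite{McEndoo:10} is identically zero.

In this limit the dark energies can even be held fixed without visibly
deforming the wells. Take any trajectories with distances
$d\le d_{LM},d_{MR}\le\Lambda d$, put $j_1=e^{-2\kappa_nd_{LM}}$ and
$j_2=e^{-2\kappa_nd_{MR}}$ for each band, and choose $z_n=\kappa_n$ and
\begin{align}
  \lambda_n^\pm&=\kappa_n\pm2\kappa_n\sqrt{(j_1+j_2)/\Pi_n}\;,\nonumber\\
  g_n^\pm&=\frac{\Pi_n^{-1/2}}{2(j_1+j_2)}\;,\qquad
  g_n=2g_n^\pm\,\frac{j_2}{j_1}\;.
\end{align}
The sums \eqref{eq:sums} then hold with $u=2g_n^\pm e^{2\kappa_ny}$,
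$E=j_2/j_1$, $q=(j_1+j_2)/\Pi_n$ and $r=1$. The ratios
\eqref{eq:steps} place the wells at $-d_{LM}$, $0$ and $d_{MR}$, for
every $n$. In the window of (ii), three rigid copies of $W$ thus need
only an exponentially small correction, given in closed form by
eq.~\eqref{eq:dress}, to keep all $N$ dark energies exactly constant.

\subsection{Interacting Atoms}

Let us finally note two consequences for samples of several atoms.
Since a whole $N$-dimensional space is transported by the same
potential, so is any Slater determinant of orbitals from this space.
The Bose--Fermi mapping \cite{Girardeau:60} then gives the exact
passage of a one-dimensional gas of up to $N$ impenetrable bosons. The
mean number of atoms in the middle trap is at most $\sum_nP_n$ and so
again obeys eq.~\eqref{eq:dark}.

For a condensate with the non-linearity $U|\Psi|^2$ one can use the
familiar device of absorbing the mean field into the external
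potential \cite{Masuda:10}. Each of our solutions $\Psi$ solves the
Gross--Pitaevskii equation in the potential $W(x)+V(y,t)-U|\Psi|^2$,
for any $U$. This compensation depends on the transported state, and
we make no claim about the dynamical stability of these solutions.

\subsection{Conclusion}

We have shown that the loss of phase control in spatial dark states is
not intrinsic to CTAP. A suitably shaped triple well transfers all
bound states of a trap at finite speed, with unit fidelity and with a
nearly empty middle trap. The relative phases are either preserved or,
for the levels with $2\kappa_n>\kappa_0$, set independently. Vortices
and their superpositions can therefore be transported and engineered
exactly.

The price is control over the shape of the potential. The traps must
be reflectionless wells, so our result does not contradict the
behaviour found for uncompensated piecewise harmonic traps
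\cite{McEndoo:10}, and an uncontrolled error in the level spacing will
still cause dephasing. We have also not determined the smallest
admissible distance $d$. Since it must separate even the highest
level, while the speed is set by the tunneling of the lowest, the
scheme is best suited to shallow traps with a few levels and to
few-mode waveguides.

\end{document}
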